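\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\upshape(\roman*),nosep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bH}{\mathbb H}
\newcommand{\bR}{\mathbb R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\oH}{\otimes_{\bH}}
\newcommand{\NS}{\nabla^{\mathrm S}}
\newcommand{\NC}{\nabla^{C}}
\newcommand{\hl}{^{\mathrm h}}
\newcommand{\vl}{^{\mathrm v}}
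\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\vol}{vol}

\title{Quaternionic K\"ahler twists and uniqueness of the c-map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We describe all quaternionic K\"ahler twists of a hyperK\"ahler
  manifold with a rotating symmetry $X$ in dimensions at least eight,
  assuming only that the metric being twisted is invariant and
  Hermitian.  They are given by an explicit formula in a hyperK\"ahler
  moment map and one function subject to linear equations.  The
  uniqueness theorem of Macia and Swann for elementary deformations
  extends to every metric that preserves the direction of the one-form
  dual to $X$.  For arbitrary metrics uniqueness can fail.  We prove
  that it holds when $X$ commutes with no tri-Hamiltonian symmetry, and
  that it holds for the rigid c-map of a conic special K\"ahler manifold
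  exactly when the special connection is not the Levi-Civita connection.
\end{abstract}

\tableofcontents

\section{Introduction}

The c-map of supergravity \cite{CFG,FS} assigns a quaternionic K\"ahler
manifold to each projective special K\"ahler manifold.  It factors
through a hyperK\"ahler manifold, the rigid c-map of a cone, which has a
Killing field $X$ fixing one complex structure and rotating the other
two.  The second step is an instance of the hK/qK correspondence.  This
was found by Haydys \cite{Haydys}, described in twistor terms by
Alexandrov, Persson and Pioline \cite{APP} and Hitchin \cite{Hitchin},
and extended to indefinite metrics by Alekseevsky et al.\
\cite{ACM,ACDM}.  It depends on one real parameter, which for the c-map
is the one-loop deformation.

Macia and Swann \cite{MS} expressed the correspondence through the twist
construction of \cite{Swann-twist}.  They start from an
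\emph{elementary deformation} $f_1g+f_2g_\alpha$ of the hyperK\"ahler
metric $g$, where $g_\alpha$ is the sum of the squares of the one-forms
dual to $X,IX,JX,KX$.  Their main theorem says that, for non-null $X$ in
dimension at least eight, the hK/qK correspondence is the only way to
twist such a metric into a quaternionic K\"ahler one.  Later work on the
curvature and symmetries of these spaces uses the theorem in this form
\cite{CST-sym,CST-curv}.  Swann \cite{Swann-mod} proved a counterpart
for tri-holomorphic symmetries, again for elementary deformations, and
Saha \cite{Saha} studied twists from the quaternionic K\"ahler side.  We
know of no classification that goes beyond elementary deformations.  In
dimension $4n$ these involve two unknown functions, whereas a general
Hermitian metric has $n(2n-1)$.

The purpose of this paper is to remove the restriction on the metric.
Theorem~\ref{thm:main} shows that the quaternionic K\"ahler twists are
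the metrics
\[
  \frac1\nu\Bigl(\frac h\varphi-\frac{(d\varphi)_\bH^2}{\varphi^2}\Bigr),
\]
where $h$ is the quaternionic Hessian of a function $\varphi$ that solves
a linear system.  The coefficients of the system depend on the moment
map of a tri-Hamiltonian Killing field commuting with $X$.  The twist
data are read off from $\varphi$, and the differential conditions on them
hold automatically.  The hK/qK correspondence is the case where the
moment map is constant.

Three uniqueness statements follow.  Firstly, the conclusion of Macia
and Swann holds as soon as the new metric assigns to $X$ a multiple of
the one-form $g(X,\cdot)$; nothing else is asked of the metric, and $X$
may be null.  Secondly, if $X$ commutes with no tri-Hamiltonian Killing
field, then every quaternionic K\"ahler twist comes from the hK/qK
correspondence, applied to $g$ or to another parallel metric.  These two
statements are Theorem~\ref{thm:unique}.  The second does not cover the
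rigid c-map, which has many such Killing fields.  Nevertheless,
Theorem~\ref{thm:cmap} gives the same conclusion for the rigid c-map,
except when the special connection is the Levi-Civita connection, where
it is false.  Further examples, with holonomy $Sp(n)$, show that there is
no unconditional uniqueness theorem.

Some of the tools are borrowed.  Twisting quaternionic structures by
instantons goes back to Joyce \cite{Joyce}, and Cort\'es and Hasegawa
\cite{CH} extended the qK/hK correspondence to quaternionic manifolds
without a metric.  Passing to a weighted inverse metric, as we do in
\S\ref{sec:obstruction}, is the usual way to linearise metrisability
problems; see Frost \cite{Frost} for the quaternionic case.  In dimension
four, self-dual Einstein metrics with a Killing field are governed by the
Toda equation \cite{Tod}.  Calderbank \cite{Calderbank} showed that the
Toda structures on an Einstein--Weyl space satisfy a linear equation and
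that two of them produce a symmetry.  Theorem~\ref{thm:main} and
Proposition~\ref{prop:obstruction} may be viewed as higher-dimensional
relatives of his results.

Our results concern the local geometry of the twist, in any signature,
and `quaternionic K\"ahler' always includes non-zero scalar curvature.
The classification also holds in dimension four, but there we have to
assume that the twisting form is an instanton.

\section{Connections on twists}
\label{sec:connections}

\subsection{Rotating symmetries and moment maps}

Let $(M,g,I,J,K)$ be a connected hyperK\"ahler manifold of dimension
$4n\geqslant4$ with Levi-Civita connection $\nabla$.  Put
$(I_0,I_1,I_2,I_3)=(\Id,I,J,K)$ and let $\cQ$ be the bundle spanned by
$I,J,K$.  The index $i$ runs over $0,\dots,3$, the index $r$ over
$1,2,3$, and $(r,s,t)$ is a cyclic permutation of $(1,2,3)$.  On
one-forms $I_r\lambda=-\lambda\circ I_r$, so that
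$(I_rA)^\flat=I_rA^\flat$.

A symmetric two-tensor $h$ is \emph{Hermitian} if it is invariant under
$I$, $J$ and $K$.  We then write $h_r=h(I_r\cdot,\cdot)$, and
$\omega_r=g_r$.  An endomorphism is \emph{$\bH$-linear} if it commutes
with $\cQ$.  A two-form $F$ is an \emph{instanton} if it has type $(1,1)$
for $I$, $J$ and $K$; in that case each $F(\cdot,I_r\cdot)$ is symmetric
and $(I_rA)\hook F=I_r(A\hook F)$.  For a one-form $\lambda$ and a vector
$A$ put
\[
  \lambda_\bH^2=\sum_i(I_i\lambda)^2,\qquad
  (\lambda\oH A)B=\sum_i(I_i\lambda)(B)\,I_iA .
\]
The first is Hermitian, with
$(\lambda_\bH^2)_r=\lambda\wedge I_r\lambda+I_s\lambda\wedge I_t\lambda$.
The second is $\bH$-linear, with trace $4\lambda(A)$.

Throughout, $X$ is a \emph{rotating} Killing field: $L_XI=0$ and
$L_XJ=K$.  Thus $L_X$ acts on $I,J,K$ as $\ad(I/2)$, and $X$ is non-zero
on a dense set.  `Invariant' will mean preserved by $X$.  With
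$\alpha_i=I_iX^\flat$ we have \cite[Lemma~4.3]{MS}
\begin{equation}\label{eq:rot}
  d\alpha_1=0,\quad d\alpha_2=\omega_3,\quad d\alpha_3=-\omega_2,\qquad
  \nabla X=\tfrac12(G-I),
\end{equation}
where $G$ is skew-adjoint and $\bH$-linear.  The instanton
$g(G\cdot,\cdot)$ equals $d\alpha_0+\omega_1$.

A section $m=\sum_rm_rI_r$ of $\cQ$ is a \emph{moment map} if there is a
vector field $V$ with
\[
  dm_r=V\hook\omega_r=I_rV^\flat .
\]
Then $V$ is a tri-Hamiltonian Killing field, and it commutes with $X$ if
$m$ is invariant.  We allow $V=0$; the invariant moment maps of this kind
are the constant multiples of $I$.  A Killing field that vanishes on an
open set is zero, so a moment map is either zero or non-zero on a dense
set.

\begin{lemma}\label{lem:parallel}
  Let $D$ be a torsion-free connection preserving an almost quaternionic
  structure $\cQ$, and let $h$ be Hermitian.  If the $\cQ$-valued
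  two-form $\sum_rh_r\otimes I_r$ is $d^D$-closed, then $Dh=0$.
\end{lemma}

\begin{proof}
  Each $D_Ah$ is Hermitian.  As $\sum_rI_r\otimes I_r$ is parallel, the
  hypothesis says that the cyclic sum of $(D_Ah)_r(B,B')$ over $A,B,B'$
  vanishes for each $r$.  The form $(D_Ah)_2+\sqrt{-1}(D_Ah)_3$ has type
  $(2,0)$ for $I$.  So for $A$ of type $(0,1)$ and $B,B'$ of type
  $(1,0)$, its cyclic sum reduces to $2(D_Ah)(JB,B')=0$.  Since $J$
  exchanges the two types, $D_Ah=0$.  Conjugation gives the same for $A$
  of type $(1,0)$.
\end{proof}

\subsection{The twist construction}

\emph{Twist data} consist of a closed two-form $F$ and a nowhere zero
function $a$ with $da=-X\hook F$.  Both are then invariant.  Take a
principal circle bundle $P$ with a connection of curvature $F$.  The
twist $W$ is the quotient of $P$ by the sum of the horizontal lift of $X$
and $a$ times the principal vector field \cite{Swann-twist}.  We work
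over small open sets and take $W$ to be a local leaf space, so no
integrality or regularity conditions arise.

The horizontal distribution transfers invariant tensors from $M$ to $W$.
In particular $\cQ$ gives a bundle $\cQ_W$.  Derivatives of invariant
functions are unchanged, and the Lie bracket of invariant vector fields
becomes $[A,B]+\frac1aF(A,B)X$ \cite[Lemma~3.7]{Swann-twist}.  It follows
that an invariant connection $D$ on $M$ induces a connection $D^W$ on
$W$, which is torsion-free if and only if
\begin{equation}\label{eq:torsion}
  D_AB-D_BA-[A,B]=\tfrac1aF(A,B)X ,
\end{equation}
and whose curvature corresponds to
\begin{equation}\label{eq:twistcurv}
  R^D(A,B)-\tfrac1aF(A,B)\,(D_X-L_X).
\end{equation}
Both statements are immediate on invariant vector fields.  These span
$TM$ near any point where $X\ne0$, and the remaining points are covered
by continuity.

A \emph{compatible metric} is an invariant, non-degenerate, Hermitian
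$g_N$.  It gives a metric $g_W$ on $W$, whose Levi-Civita connection
comes from the unique connection on $M$ that preserves $g_N$ and
satisfies \eqref{eq:torsion}.

\begin{definition}
  The triple $(g_N,F,a)$ is a \emph{quaternionic K\"ahler twist} if the
  Levi-Civita connection of $g_W$ preserves $\cQ_W$ and its curvature
  acts on $\cQ_W$ as $-\frac\nu2\sum_r(g_W)_r\ad I_r$ for a constant
  $\nu\neq0$.
\end{definition}

The scalar curvature is then $4n(n+2)\nu$.  For $n\geqslant2$ the
curvature identity holds automatically for some constant $\nu$, and for
$n=1$ it is the self-dual Einstein condition; see \cite{AM}
and \cite[Chapter~14]{Besse}.

\subsection{Quaternionic connections}

Fix twist data with $F$ an instanton.  For a one-form $\xi$ define
\begin{equation}\label{eq:Dxi}
  \begin{gathered}
    \Gamma_A=\frac1{2a}(A\hook F)\oH X,\qquad
    \Theta(A)=\sum_r(I_r\xi)(A)I_r,\\
    D^\xi_A=\nabla_A+\Gamma_A+\xi(A)\Id+\Theta(A)+\xi\oH A .
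  \end{gathered}
\end{equation}
Since $F(\cdot,I_r\cdot)$ is symmetric,
$\Gamma_AB-\Gamma_BA=\frac1aF(A,B)X$.  The last three terms of
$D^\xi_AB$ add up to an expression symmetric in $A$ and $B$, the usual
change of quaternionic connection \cite{AM}.  So $D^\xi$ satisfies
\eqref{eq:torsion} and preserves $\cQ$, with
$D^\xi I_r=[\Theta,I_r]$.

\begin{lemma}\label{lem:connection}
  Let $(F,a)$ be any twist data and let $D$ be a connection that
  preserves $\cQ$ and satisfies \eqref{eq:torsion}.  If $n\geqslant2$,
  then $F$ is an instanton.  If $F$ is an instanton, then $D=D^\xi$ for a
  unique $\xi$.
\end{lemma}

\begin{proof}
  Write $D_A-\nabla_A$ as an $\bH$-linear endomorphism plus
  $\sum_r\theta_r(A)I_r$, and put $\kappa=\theta_2+\sqrt{-1}\,\theta_3$.
  Let $A,B$ have type $(0,1)$ for $I$.  Then $KB=\sqrt{-1}JB$ has type
  $(1,0)$, and the $(1,0)$-part of \eqref{eq:torsion} is
  \[
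    \kappa(A)JB-\kappa(B)JA=\tfrac1aF(A,B)X^{1,0}.
  \]
  Suppose $\kappa(A)=1$.  Then $JB=\frac1aF(A,B)X^{1,0}$ for all $B$ in
  $T^{0,1}\cap\ker\kappa$, a space of dimension $2n-1$.  This is
  impossible if $n\geqslant2$, and also if $F$ is an instanton.  So under
  either hypothesis $\kappa$ vanishes on $T^{0,1}$, that is
  $\theta_3=I\theta_2$.  Also $F^{0,2}=0$ where $X\neq0$, and hence
  everywhere.

  The same argument applies to $J$ and $K$.  Thus $F$ is an instanton and
  $\theta_r=I_r\xi$ for $\xi=-I\theta_1$.  Now $\nabla+(D-D^\xi)$ is
  torsion-free and preserves $I,J,K$.  By uniqueness of the Obata
  connection \cite{Obata} it is $\nabla$.
\end{proof}

\begin{lemma}\label{lem:curvature}
  Let $\varphi$ be a nowhere zero invariant function, and let $D=D^\xi$
  with $\xi=-d\varphi/2\varphi$.
  \begin{enumerate}
  \item Define a section $m$ of $\cQ$ by
    $am=\sum_rd\varphi(I_rX)I_r-\varphi I$.  The curvature of $D^W$ on
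    $\cQ_W$ corresponds to $-\frac12\sum_rR_r\ad I_r$, where
    \begin{equation}\label{eq:Rr}
      R_r=\frac{dI_rd\varphi+m_rF}{\varphi}
      -\frac{((d\varphi)_\bH^2)_r}{\varphi^2}.
    \end{equation}
  \item If $m'$ is a moment map with vector field $V'$, then
    \begin{equation}\label{eq:Dm}
      D(m'/\varphi)=\varphi^{-2}\sum_r
      I_r(\varphi V'^\flat+m'd\varphi)\otimes I_r .
    \end{equation}
  \end{enumerate}
\end{lemma}

\begin{proof}
  We have $\Theta=\sum_r\theta_rI_r$ with
  $\theta_r=-I_rd\varphi/2\varphi$.  On $\cQ$, the curvature of $D$ is
  $\sum_r(d\theta_r+2\theta_s\wedge\theta_t)\ad I_r$, and
  \[
    d\theta_r+2\theta_s\wedge\theta_t
    =-\frac{dI_rd\varphi}{2\varphi}
    +\frac{d\varphi\wedge I_rd\varphi+I_sd\varphi\wedge I_td\varphi}
    {2\varphi^2}.
  \]
  The operator $D_X-L_X$ acts on $\cQ$ as the adjoint action of
  $\Theta(X)-I/2=am/2\varphi$.  So \eqref{eq:twistcurv} gives (i).

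  For (ii), the $I_r$-component of $D(m'/\varphi)$ is
  \[
    d(m'_r/\varphi)+2(\theta_sm'_t-\theta_tm'_s)/\varphi
    =\varphi^{-2}\bigl(\varphi I_rV'^\flat
    +(-m'_r+m'_sI_t-m'_tI_s)d\varphi\bigr),
  \]
  and $-m'_r+m'_sI_t-m'_tI_s=I_rm'$.
\end{proof}

\section{Quaternionic K\"ahler twists}
\label{sec:twists}

Formula \eqref{eq:Rr} suggests the following definition.

\begin{definition}
  Let $m$ be an invariant moment map that is not identically zero.  An
  invariant function $\varphi$ is a \emph{potential} for $m$ if there are
  a function $a$, an instanton $F$ and a Hermitian $h$ such that
  \begin{gather}
    \sum_rd\varphi(I_rX)I_r-\varphi I=am,\label{eq:P1}\\
    dI_rd\varphi+m_rF=h_r\qquad(r=1,2,3).\label{eq:P2}
  \end{gather}
\end{definition}

Equation \eqref{eq:P2} is equivalent to
\begin{equation}\label{eq:Hess}
  2\nabla d\varphi=h-F(\cdot,m\,\cdot).
\end{equation}
Indeed, consider the map that sends a symmetric form $\beta$ to the three
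two-forms $\beta(I_r\cdot,\cdot)-\beta(\cdot,I_r\cdot)$.  It is
injective, because if $I$ and $J$ are self-adjoint for $\beta$, then $K$
is skew-adjoint.  It takes $\nabla d\varphi$ to $dI_rd\varphi$ and
$\frac12(h-F(\cdot,m\,\cdot))$ to $h_r-m_rF$.

The average of $F(\cdot,m\,\cdot)$ over the $I_i$ is zero.  So $h$ is the
Hermitian part of $2\nabla d\varphi$, and is invariant, and all of $a$,
$F$, $h$ are determined linearly by $\varphi$.  For fixed $m$ the
potentials form a vector space.  No closure condition on $F$ has been
imposed.

\begin{theorem}\label{thm:main}
  Let $X$ be a rotating Killing field on a connected hyperK\"ahler
  manifold of dimension $4n$.
  \begin{enumerate}
  \item Let $\varphi$ be a potential for $m$.  Then $dF=0$ and
    $da=-X\hook F$.  For a constant $\nu\ne0$ put
    \begin{equation}\label{eq:gN}
      g_N=\frac1\nu\Bigl(\frac h\varphi
      -\frac{(d\varphi)_\bH^2}{\varphi^2}\Bigr).
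    \end{equation}
    On the open set where $\varphi$ and $a$ are non-zero and $g_N$ is
    non-degenerate, $(g_N,F,a)$ is a quaternionic K\"ahler twist of
    scalar curvature $4n(n+2)\nu$.
  \item If $n\geqslant2$, every quaternionic K\"ahler twist of every
    compatible metric has this form, and the pair $(\varphi,m)$ is unique
    up to a common constant factor.  The same is true for $n=1$ when $F$
    is an instanton.
  \end{enumerate}
\end{theorem}

We call a twist \emph{standard} if $m$ is constant.  These twists are
precisely the ones given by the hK/qK correspondence.

\begin{proposition}\label{prop:standard}
  For a standard twist, with $m=I/k$, the tensor $h$ is an invariant
  parallel metric, and
  \begin{equation}\label{eq:standard-h}
    d\varphi=X\hook h_1,\qquad F=k(d(X\hook h)+h_1),\qquad
    a=k(h(X,X)-\varphi).
  \end{equation}
  Conversely, if $h$ is an invariant parallel Hermitian metric and
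  $d\varphi=X\hook h_1$, then $\varphi$ is a potential for $I/k$, with
  this $h$ and with $F$, $a$ as in \eqref{eq:standard-h}.
\end{proposition}

For $h=g$ we have $\varphi=\mu-c$, where $d\mu=\alpha_1$.  Writing
$g_\alpha=\sum_i\alpha_i^2$, we obtain the data of
\cite[Theorem~4.1]{MS}:
\begin{equation}\label{eq:MS}
  \begin{gathered}
    g_N=\frac1\nu\Bigl(\frac g{\mu-c}-\frac{g_\alpha}{(\mu-c)^2}\Bigr),\\
    F=k(d\alpha_0+\omega_1),\qquad a=k(g(X,X)-\mu+c).
  \end{gathered}
\end{equation}

\begin{theorem}\label{thm:unique}
  Let $n\geqslant2$ and let $(g_N,F,a)$ be a quaternionic K\"ahler twist.
  \begin{enumerate}
  \item If $g_N(X,\cdot)$ is at each point a multiple of $g(X,\cdot)$,
    then the twist is given by \eqref{eq:MS} for some constants
    $c,k,\nu$.
  \item If no non-zero tri-Hamiltonian Killing field commutes with $X$,
    then the twist is standard.  If in addition the only parallel
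    Hermitian forms are the multiples of $g$, for example if the holonomy
    is $Sp(n)$, then the twist is given by \eqref{eq:MS}.
  \end{enumerate}
\end{theorem}

An elementary deformation $f_1g+f_2g_\alpha$ takes $X$ to
$(f_1+f_2g(X,X))\alpha_0$, so part (i) contains the theorem of Macia and
Swann.

Part (ii) applies, for instance, to the metric of Feix \cite{Feix} and
Kaledin \cite{Kaledin} near the zero section of $T^*N$, when the K\"ahler
manifold $N$ has no non-zero Killing field.  Here $N$ is the zero set of
$X$.  A tri-Hamiltonian $V$ commuting with $X$ is tangent to $N$, so it
vanishes there.  Then the $\bH$-linear map $\nabla V$ vanishes on $TN$
and on $J\,TN$, and $V=0$.

Both directions of Theorem~\ref{thm:main} use the following identity.

\begin{lemma}\label{lem:contract}
  Suppose that $\varphi$ is invariant and that \eqref{eq:P1} and
  \eqref{eq:P2} hold for some section $m$ of $\cQ$, not assumed to be a
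  moment map.  Then
  \begin{equation}\label{eq:contract}
    I_r(X\hook h+Id\varphi)=a\,dm_r+m_r(da+X\hook F).
  \end{equation}
\end{lemma}

\begin{proof}
  Cartan's formula gives
  $X\hook dI_rd\varphi=(L_XI_r)d\varphi+d(d\varphi(I_rX))$.  By
  \eqref{eq:P1}, this is $d(am_r)$ plus $d\varphi$, $Kd\varphi$ or
  $-Jd\varphi$ for $r=1,2,3$ respectively.  In each case the extra term
  is $-I_rId\varphi$.  Now contract \eqref{eq:P2} with $X$ and use
  $X\hook h_r=I_r(X\hook h)$.
\end{proof}

\subsection{From potentials to twists}
\label{sec:sufficient}

We prove Theorem~\ref{thm:main}(i).  Let $V$ be the vector field of $m$.
Equation \eqref{eq:contract} reads
\[
  I_r(X\hook h+Id\varphi-aV^\flat)=m_r(da+X\hook F).
\]
At each point, take a non-trivial linear combination of these three
equations that annihilates $(m_1,m_2,m_3)$.  This gives
\begin{equation}\label{eq:hX}
  X\hook h=aV^\flat-Id\varphi .
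\end{equation}
Therefore $da=-X\hook F$ on the dense set $m\neq0$, and so everywhere.

Next differentiate \eqref{eq:P2} to get
\begin{equation}\label{eq:dh}
  dh_r=dm_r\wedge F+m_r\,dF .
\end{equation}
With respect to $I$, the forms $h_2+\sqrt{-1}h_3$ and
$dm_2+\sqrt{-1}dm_3$ have types $(2,0)$ and $(1,0)$, and $F$ has type
$(1,1)$.  Taking the $(1,2)$-part of \eqref{eq:dh} leaves
$(m_2+\sqrt{-1}m_3)(dF)^{1,2}=0$.  Since $dF$ is real and of type
$(2,1)+(1,2)$, it vanishes wherever $m_2$ or $m_3$ is non-zero.  The same
argument for $J$ shows that it vanishes wherever $m\neq0$.  Thus $dF=0$.

On the open set in the statement we now have twist data and a compatible
metric $g_N$.  Let $D=D^\xi$ with $\xi=-d\varphi/2\varphi$.  Then $D^W$ is
torsion-free and preserves $\cQ_W$.  By \eqref{eq:Rr}, \eqref{eq:P2} and
\eqref{eq:gN}, we have $R_r=\nu(g_N)_r$, so its curvature on $\cQ_W$ is
$-\frac\nu2\sum_r(g_W)_r\ad I_r$.  The Bianchi identity for $\cQ_W$ says
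that $\sum_r(g_W)_r\otimes I_r$ is closed for $D^W$, and
Lemma~\ref{lem:parallel} gives $D^Wg_W=0$.  So $D^W$ is the Levi-Civita
connection and the twist is quaternionic K\"ahler. \qed

\medskip
We record one consequence.  By \eqref{eq:P1},
$X\hook(d\varphi)_\bH^2=-(\varphi I+am)d\varphi$.  Together with
\eqref{eq:hX} this gives
\begin{equation}\label{eq:gNX}
  \nu\,X\hook g_N=\frac a{\varphi^2}(\varphi V^\flat+m\,d\varphi).
\end{equation}
Comparison with \eqref{eq:Dm} shows that $m/\varphi$ is, up to a constant
factor, the quaternionic K\"ahler moment map \cite{GL} of the Killing
field on $W$ that corresponds to $X/a$.

\subsection{From twists to potentials}

We prove Theorem~\ref{thm:main}(ii).  Let $D$ be the connection that
preserves $g_N$ and satisfies \eqref{eq:torsion}.  It preserves $\cQ$, so
by Lemma~\ref{lem:connection} the form $F$ is an instanton and
$D=D^\xi$.

Write the volume density of $g_N$ as $e^\psi\vol_g$.  It is $D$-parallel,
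so $d\psi(A)$ is the trace of $D_A-\nabla_A$.  The trace of $\Gamma_A$ is
$2F(A,X)/a=2\,da(A)/a$, and hence
\[
  d\psi=2\,da/a+4(n+1)\xi .
\]
Thus $\xi=-d\varphi/2\varphi$ for the positive invariant function
$\varphi=(a^2e^{-\psi})^{1/(2n+2)}$.

Define the invariant section $m$ of $\cQ$ by \eqref{eq:P1}, and the
Hermitian form $h$ by \eqref{eq:gN}.  By Lemma~\ref{lem:curvature}(i) the
quaternionic K\"ahler condition is $R_r=\nu(g_N)_r$, which is
\eqref{eq:P2}.  Since $da=-X\hook F$, Lemma~\ref{lem:contract} gives
\[
  dm_r=I_rV^\flat,\qquad\text{where } V^\flat=(X\hook h+Id\varphi)/a .
\]
So $m$ is a moment map and \eqref{eq:hX} holds, and hence so does
\eqref{eq:gNX}.  If $m$ were zero, then $V$ and $X\hook g_N$ would be zero
too, which is impossible.  Thus $\varphi$ is a potential for $m$.

Finally, \S\ref{sec:sufficient} shows that any pair $(\varphi,m)$ giving
this twist has $-d\varphi/2\varphi=\xi$.  This fixes $\varphi$ up to a
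constant factor, and \eqref{eq:P1} then fixes $m$. \qed

\subsection{Uniqueness}

\begin{proof}[Proof of Proposition~\ref{prop:standard}]
  If $m=I/k$, then $dh_r=0$ by \eqref{eq:dh}, and $\nabla h=0$ by
  Lemma~\ref{lem:parallel}.  Equation \eqref{eq:hX} becomes
  $d\varphi=X\hook h_1$.  The formulae for $a$ and $F$ are then
  \eqref{eq:P1} and the case $r=1$ of \eqref{eq:P2}.  The forms
  $I_id\varphi$ vanish on the kernel of $h$, so this kernel lies in that
  of $g_N$ and is zero.

  Conversely, $(h,I,J,K)$ is a hyperK\"ahler structure for which $X$ is
  rotating.  Applying \eqref{eq:rot} to it gives \eqref{eq:P1} and
  \eqref{eq:P2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
  In part (ii) the vector field $V$ of $m$ is zero, so the result follows
  from Theorem~\ref{thm:main} and Proposition~\ref{prop:standard}.  If
  $h$ is a multiple of $g$, we rescale $(\varphi,m)$ to obtain $h=g$.

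  For (i), work on the dense set $X\ne0$.  There
  $X\hook g_N=\lambda\alpha_0$ with $\lambda$ smooth and nowhere zero.  By
  \eqref{eq:Dm} and \eqref{eq:gNX},
  $D(m/\varphi)=(\nu\lambda/a)\sum_r\alpha_r\otimes I_r$.  As $D$
  preserves the norm $|m|^2=\sum_rm_r^2$ on $\cQ$, we get
  \[
    d(|m|^2/\varphi^2)=u\sum_rm_r\alpha_r,\qquad
    u=2\nu\lambda/(a\varphi).
  \]
  Take the exterior derivative and use \eqref{eq:rot}:
  \[
    u(m_2\omega_3-m_3\omega_2)=-\sum_rd(um_r)\wedge\alpha_r .
  \]
  The right-hand side has rank at most $6$.  The left-hand side has rank
  $4n\geqslant8$ unless $m_2=m_3=0$.  So $m_2=0$, whence $V=0$ and the
  twist is standard.

  Write $h=g(\Lambda\cdot,\cdot)$, with $\Lambda$ parallel and
  $\bH$-linear.  By \eqref{eq:hX} and \eqref{eq:gNX}, the one-form
  $X\hook h$ is proportional to $X\hook g_N$.  So $\Lambda X=\lambda'X$
  for a function $\lambda'$.  Differentiating,
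  \[
    (\Lambda-\lambda')(G-I)A=2\,d\lambda'(A)X .
  \]
  The endomorphism on the left commutes with $I$ and has image in
  $\bR X$, so it is zero.  Thus
  $(\Lambda-\lambda')G=(\Lambda-\lambda')I$.  The left-hand side commutes
  with $J$ and the right-hand side anticommutes with it, so
  $\Lambda=\lambda'\Id$.  Since $\Lambda$ is parallel, $h$ is a constant
  multiple of $g$.
\end{proof}

\section{A linear obstruction}
\label{sec:obstruction}

When $X$ does commute with tri-Hamiltonian Killing fields, we need a way
to exclude all non-constant $m$ at once.  The equations for a potential
are not linear in the pair $(\varphi,m)$.  We therefore derive from them a
linear system in which $m$ does not appear.

For vectors $A$ and $B$, define the Hermitian bivector
\[
  A\odot B=\sum_i(I_iA\otimes I_iB+I_iB\otimes I_iA).
\]
It satisfies $I_rA\odot I_rB=A\odot B$ and $A\odot I_rA=0$.  We regard a
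Hermitian bivector $\sigma$ as a map $T^*M\to TM$ commuting with $\cQ$.  In
the natural action of endomorphisms on bivectors, $\cQ$ annihilates
$\sigma$, and $\lambda\oH A$ sends $\sigma$ to $A\odot\sigma(\lambda)$.  A
vector field $U$ is \emph{tri-holomorphic} if it preserves $I,J,K$, that
is, if $\nabla U$ is $\bH$-linear.  It need not be Killing.

\begin{proposition}\label{prop:obstruction}
  Each twist in Theorem~\ref{thm:main} determines an invariant Hermitian
  bivector $\Sigma$ and an invariant tri-holomorphic vector field $U$ with
  \begin{equation}\label{eq:obstruction}
    \nabla_A\Sigma=GA\odot U\qquad\text{for all }A .
  \end{equation}
  If $U=0$, then the twist is standard.
\end{proposition}

\begin{proof}
  Scale $g_N$ so that $\nu=1$, and put
  \begin{gather*}
    \sigma=(\varphi g_N)^{-1},\qquad
    \zeta=\frac{\sigma(d\varphi)}{2\varphi},\qquad Z=I\zeta,\\
    \rho=\frac{1+2\,d\varphi(\zeta)}{4\varphi},\qquad
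    b(A)=\frac{\sigma(A\hook F)}{2a}.
  \end{gather*}
  Note that $b$ is $\bH$-linear and that $d\varphi(I_r\zeta)=0$.  We claim
  that
  \begin{align}
    \nabla_A\sigma&=A\odot\zeta-X\odot b(A),\label{eq:dsigma}\\
    \nabla_A\zeta&=\rho A-\tfrac12Ib(A)-\Gamma_A\zeta,\label{eq:dzeta}\\
    d\rho(A)&=F(A,Z)/2a.\label{eq:drho}
  \end{align}
  The first equation is $D^\xi(\varphi\sigma)=0$, written out using
  \eqref{eq:Dxi} and $\xi=-d\varphi/2\varphi$.

  For the second, \eqref{eq:Hess} gives
  $2\nabla_Ad\varphi=A\hook h+m(A\hook F)$, and \eqref{eq:gN} gives
  $h=\sigma^{-1}+(d\varphi)_\bH^2/\varphi$.  Using also \eqref{eq:P1}, we
  find
  \begin{align*}
    \sigma(\nabla_Ad\varphi)
    &=\tfrac12A+\sum_i(I_id\varphi)(A)I_i\zeta+a\,m\,b(A),\\
    (A\odot\zeta)(d\varphi)
    &=d\varphi(\zeta)A+\sum_id\varphi(I_iA)I_i\zeta,\\
    (X\odot b(A))(d\varphi)
    &=(\varphi I+am)b(A)+2\varphi\,\Gamma_A\zeta .
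  \end{align*}
  The two sums add up to $2\,d\varphi(A)\zeta$.  Inserting these three
  expressions into the derivative of $2\varphi\zeta=\sigma(d\varphi)$
  yields \eqref{eq:dzeta}.

  For the third, differentiate $4\varphi\rho=1+2\,d\varphi(\zeta)$ using
  \eqref{eq:Hess} and \eqref{eq:dzeta}:
  \[
    2\rho\,d\varphi(A)+4\varphi\,d\rho(A)
    =h(A,\zeta)-F(A,m\zeta)-d\varphi(Ib(A))-2\,d\varphi(\Gamma_A\zeta).
  \]
  Here
  \begin{gather*}
    h(A,\zeta)=2\rho\,d\varphi(A),\qquad
    d\varphi(Ib(A))=-\tfrac\varphi aF(A,Z),\\
    2\,d\varphi(\Gamma_A\zeta)=-\tfrac\varphi aF(A,Z)-F(A,m\zeta),
  \end{gather*}
  and \eqref{eq:drho} follows.

  Now define the invariant tensors
  \[
    U=Z+2\rho X,\qquad \Sigma=\sigma+2X\odot Z+2\rho\,X\odot X .
  \]
  By \eqref{eq:dzeta}, $\nabla_AZ=\rho IA+\frac12b(A)-\Gamma_AZ$.  Using
  \eqref{eq:rot}, \eqref{eq:drho} and
  $\Gamma_AZ-\Gamma_ZA=\frac1aF(A,Z)X$, we get
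  \[
    \nabla_AU=\tfrac12b(A)+\rho\,GA-\Gamma_ZA,
  \]
  which is $\bH$-linear in $A$.  Next,
  $2X\odot\Gamma_AZ=\frac1aF(A,Z)X\odot X$ and $A\odot\zeta=IA\odot Z$.
  So the derivatives of the three terms of $\Sigma$ are
  \begin{gather*}
    IA\odot Z-X\odot b(A),\\
    (G-I)A\odot Z+2\rho\,X\odot IA+X\odot b(A)-\tfrac1aF(A,Z)X\odot X,\\
    \tfrac1aF(A,Z)X\odot X+2\rho\,X\odot(G-I)A .
  \end{gather*}
  Their sum is $GA\odot U$.

  Suppose $U=0$, so $Z=-2\rho X$.  Then
  $d(a\rho)(A)=\rho F(A,X)+\frac12F(A,Z)=0$, and $\ell=4a\rho$ is
  constant.  Applying $2\varphi\sigma^{-1}$ to $Z=-2\rho X$ and using
  \eqref{eq:gNX} gives
  \[
    Id\varphi=-\ell(\varphi V^\flat+m\,d\varphi).
  \]
  By \eqref{eq:Dm} for the moment map $m'=I+\ell m$, the invariant section
  $m'/\varphi$ is $D$-parallel.  It defines a parallel section of
  $\cQ_W$, which is annihilated by the curvature
  $-\frac\nu2\sum_r(g_W)_r\ad I_r$ and so is zero.  Thus $\ell m=-I$ and
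  $m$ is constant.
\end{proof}

\section{Uniqueness of the c-map}
\label{sec:cmap}

Let $(C,g_C,I,\NS,X)$ be a connected conic special K\"ahler manifold of
complex dimension $n\geqslant2$, with Levi-Civita connection $\NC$.  So
$\NS$ is flat, torsion-free and symplectic, $d^{\NS}I=0$, and
$\NS X=-I=\NC X$.  The rigid c-map is a hyperK\"ahler structure on
$M=T^*C$.  The $\NS$-horizontal lift of $X$, which we also call $X$, is
rotating \cite[Proposition~3.5]{MS}.  The twists \eqref{eq:MS} are the
c-map metric and its one-loop deformations \cite{ACDM,MS}.

\begin{theorem}\label{thm:cmap}
  \leavevmode
  \begin{enumerate}
  \item Suppose $\NS\neq\NC$.  Then every quaternionic K\"ahler twist of a
    compatible metric on a connected open subset of $T^*C$ is standard.
    Its parallel metric $h$ is locally the rigid c-map of a special
    K\"ahler metric on $C$ with the same $I$, $\NS$ and $\NC$.
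  \item Suppose $\NS=\NC$.  Then there are non-standard quaternionic
    K\"ahler twists near every point of $T^*C$.
  \end{enumerate}
\end{theorem}

In particular, if $g_C$ has no local parallel $I$-Hermitian forms other
than its multiples, then $g_C$ is not flat and part (i) applies.  The
one-loop family is then the complete list of quaternionic K\"ahler
twists.  We prove (i) here and (ii) in \S\ref{sec:cones}.

\subsection{Symmetries of the cotangent bundle}

Put $\tau=\NC-\NS$.  The tensor $g_C(\tau_AB,B')$ is totally symmetric
and is the real part of a holomorphic cubic form \cite{Freed}; in
particular $\tau_A$ anticommutes with $I$.  The conic condition gives
$\tau_X=0=\tau_{IX}$ and $\NS(IX)=\Id$.

Choose $\NS$-affine coordinates $x^k$ with $IX=\sum x^k\partial/\partial
x^k$, and let $p_k$ be the dual fibre coordinates.  Then
\[
  g=\sum g_{kl}\,dx^kdx^l+g^{kl}dp_kdp_l ,
\]
where $g_{kl}$ are the components of $g_C$.  Let $TM=\cH\oplus\cV$ be the
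splitting into horizontal and vertical vectors.  For $A\in TC$, write
$A\hl$ for the horizontal lift and $A\vl$ for the vertical vector defined
by $A^\flat$.  The complex structures are determined by
$IA\hl=(IA)\hl$ and $JA\vl=A\hl$ \cite[\S2]{MS}, so $IA\vl=-(IA)\vl$.
Since $d\alpha_0$ is the pull-back of $-2$ times the K\"ahler form of $C$,
\begin{equation}\label{eq:G}
  G=-I\ \text{ on }\cH,\qquad G=I\ \text{ on }\cV .
\end{equation}
In particular $G^2=-\Id$.

A \emph{translation} is a vector field
$T=\sum v_k\partial/\partial p_k$ with constant $v$.  Translations are
tri-holomorphic Killing fields that commute with each other and with $X$.
Each vertical vector $T=A\vl$ extends to a unique local translation, and
we write $N_T$ for its covariant derivative at that point.  From
$T^\flat=\sum g^{kl}v_kdp_l$ and
$(\NS_Bg_C)(A,B')=2g_C(\tau_BA,B')$, we get
\begin{equation}\label{eq:N}
  N_TB\hl=-(\tau_AB)\vl,\qquad N_TB\vl=(\tau_AB)\hl .
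\end{equation}
Hence, for vertical $T$ and $T'$,
\begin{equation}\label{eq:Nprops}
  N_{GT}=-GN_T=N_TG,\qquad N_TT'=N_{T'}T,\qquad N_TX=0,\qquad N_{JX}=0 .
\end{equation}
At each point let $\cK=\bigcap_T\ker N_T$.  This subspace contains $X$ and
is preserved by $\cQ$ and $G$.  It contains $\cV$ only if $\tau=0$ at that
point.

We also need the field
$E=\sum x^k\partial/\partial x^k+p_k\partial/\partial p_k$.  Since
$\tau_{IX}=0$, the coefficients of $g_C$ and $I$ are homogeneous of degree
zero.  So $E$ preserves $I,J,K$ and commutes with $X$.  For each
translation, $[E,T]=-T$.

\begin{lemma}\label{lem:Lambda}
  An invariant, parallel, $\bH$-linear endomorphism $\Lambda$ commutes
  with $G$ and with each $N_T$, and is preserved by translations.  In
  particular $\Lambda X\in\cK$.
\end{lemma}

\begin{proof}
  We have $0=L_X\Lambda=-[\nabla X,\Lambda]=-\frac12[G,\Lambda]$.  The
  endomorphism $L_T\Lambda=-[N_T,\Lambda]$ is again invariant, parallel
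  and $\bH$-linear, so it commutes with $G$.  By \eqref{eq:Nprops} it also
  anticommutes with $G$.  As $G$ is invertible, it is zero.
\end{proof}

\subsection{Solving the obstruction}

Suppose that we are given a non-standard twist.  Restrict it to a small
connected open set $O$ lying over an affine chart; it is still
non-standard there.  Let $\cU$ be the space of invariant tri-holomorphic
vector fields $U$ on $O$ for which \eqref{eq:obstruction} has an invariant
Hermitian solution $\Sigma$.  By Proposition~\ref{prop:obstruction},
$\cU\ne0$.

\begin{lemma}\label{lem:translation}
  The space $\cU$ contains a non-zero translation.
\end{lemma}

\begin{proof}
  A tri-holomorphic field preserves the Obata connection $\nabla$, and so
  is determined by its one-jet at a point.  Thus $\cU$ is
  finite-dimensional.  The field $E$ and the translations preserve
  $I,J,K$, $\nabla$ and $X$, hence also $G$, so they act on $\cU$ by Lie
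  derivative.  The relation $[E,T]=-T$ shows that $T$ lowers the
  generalised eigenvalues of $E$ by one.  So the translations act as
  commuting nilpotent operators, and some non-zero $U\in\cU$ commutes
  with all of them.

  For this $U$ we have $\nabla_TU=N_TU$ for every vertical $T$.  Since
  $\nabla U$ is $\bH$-linear and $JX$ is vertical,
  \[
    \nabla_XU=-J\nabla_{JX}U=-JN_{JX}U=0 .
  \]
  Invariance of $U$ gives $\nabla_XU=\frac12(G-I)U$, so $U$ is vertical by
  \eqref{eq:G}.  Then $\nabla_TU=N_TU=N_UT$.  The $\bH$-linear maps
  $\nabla U$ and $N_U$ thus agree on $\cV$, and hence on $TM$.  So at any
  point $U$ has the one-jet of a translation, and is equal to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cmap}(i)]
  Suppose the twist is not standard.  Let $U\in\cU$ be the translation by
  $v\ne0$, and let $\Sigma$ be a corresponding solution of
  \eqref{eq:obstruction}.  Use $g$ to regard bivectors as endomorphisms.
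  A translation $T$ preserves the right-hand side of
  \eqref{eq:obstruction}.  So
  \[
    L_T\Sigma=\nabla_T\Sigma-[N_T,\Sigma]=GT\odot U-[N_T,\Sigma]
  \]
  is parallel, and it is also invariant and $\bH$-linear.  By
  Lemma~\ref{lem:Lambda} and $N_TX=0$, for every vertical vector $T$ we
  have
  \[
    \Psi(T):=(GT\odot U)X-N_T\Sigma X\in\cK .
  \]
  As $X$ is horizontal and $GT$, $U$ are vertical, only the terms in $J$
  and $K$ contribute to $(GT\odot U)X$.  Thus
  \[
    \Psi(T)=q\,GT+f(GT)-N_T\Sigma X,
  \]
  where
  \[
    q=g(JU,X)J+g(KU,X)K,\qquad f(T)=g(JT,X)JU+g(KT,X)KU .
  \]
  We split $\Psi$ into its linear and antilinear parts for the complex
  structure $G$.  The first term is linear, since $G$ commutes with $q$.
  The third is antilinear by \eqref{eq:Nprops}.  The second is antilinear
  too: $f$ takes horizontal values, so
  $f(GT)=f(IT)=If(T)=-Gf(T)$.  Hence
  \[
    q\,GT=\tfrac12\bigl(\Psi(T)-G\Psi(GT)\bigr)\in\cK .
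  \]
  Wherever $q\ne0$ this gives $\cV\subset\cK$, and so $\tau=0$.  But
  $g(KU,X)=-v(IX)=-\sum v_kx^k$ is non-zero on a dense subset of $O$.  So
  $\tau$ vanishes on an open subset of $C$.  The cubic form is
  holomorphic, so $\tau=0$ everywhere, contrary to hypothesis.

  The twist is therefore standard.  Write $h=g(\Lambda\cdot,\cdot)$.  By
  Lemma~\ref{lem:Lambda}, $\Lambda$ preserves the eigenspaces $\cH$ and
  $\cV$ of $GI$ and is translation-invariant.  So locally it is induced by
  a self-adjoint, $I$-linear endomorphism $\Lambda_C$ of $TC$.  The leaves
  of $\cH$ are totally geodesic by \eqref{eq:N}, so
  $\NC\Lambda_C=0$.  Also $\Lambda_C$ commutes with $\tau$, because
  $\Lambda$ commutes with each $N_T$, so $\NS\Lambda_C=0$.  Thus
  $g_C(\Lambda_C\cdot,\cdot)$ is special K\"ahler with the same $I$, $\NS$
  and $\NC$.  The map $\Lambda_C^*\colon T^*C\to T^*C$ pulls its rigid
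  c-map metric back to $h$.
\end{proof}

\section{Cones and deformations}
\label{sec:cones}

We finish with examples of non-standard twists.  Let $M$ be a
hyperK\"ahler cone, so that there is a vector field $E$ with
$\nabla E=\Id$.  Let $V_0\ne0$ be a tri-holomorphic Killing field
commuting with $E$.  Then $\nabla_EV_0=V_0$ and $g(E,V_0)=0$, and
\[
  X=-\tfrac12IE+V_0
\]
is rotating.  For a constant $c\neq0$ put
\[
  \varphi_0=\tfrac12g(E,E)-c,\qquad m=cI+\sum_rg(E,I_rV_0)I_r .
\]
Differentiation shows that $m$ is a moment map with $V=2V_0$.  We have
$d\varphi_0=E^\flat$ and $\nabla d\varphi_0=g$.  So $\varphi_0$ is invariant,
and \eqref{eq:P1} and \eqref{eq:Hess} hold with $a=1$, $F=0$, $h=2g$.  For
$\nu=1$ the metric is
\begin{equation}\label{eq:cone}
  g_N=\varphi_0^{-2}\bigl(2\varphi_0\,g-(E^\flat)_\bH^2\bigr).
\end{equation}
It is non-degenerate wherever $\varphi_0\ne0$, since
$2\varphi_0-g(E,E)=-2c$.  If $g$ is positive definite and $c<0$, then it is
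positive definite.  This is the quaternionic K\"ahler metric that Swann
\cite{Swann-bundle} found on such cones.  Here it appears as a twist with
$F=0$, which is non-standard because $V\neq0$.

\begin{proof}[Proof of Theorem~\ref{thm:cmap}(ii)]
  When $\tau=0$, the coefficients of $g$ and $G$ in the coordinates
  $(x,p)$ are constant.  The field $E$ of \S\ref{sec:cmap} then has
  $\nabla E=\Id$, and $X=\frac12(G-I)E$ by \eqref{eq:G}.  Apply the
  construction above with $V_0=\frac12GE$, choosing $c\neq0$ so that
  $\varphi_0\ne0$ at the given point.
\end{proof}

To obtain examples with $F\neq0$ we use linearity.  The constant $c$ in
\eqref{eq:MS} has the following counterpart for every $m$; compare the
treatment of the one-loop deformation in \cite{Saha}.

\begin{proposition}\label{prop:norm}
  Let $m$ be a nowhere zero invariant moment map with vector field $V$, on
  any hyperK\"ahler manifold with a rotating symmetry.  Then $|m|$ is a
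  potential for $m$, with $a=(g(V,X)-m_1)/|m|$.
\end{proposition}

\begin{proof}
  Put $\beta=V^\flat$ and $j=m/|m|$, and complete $j$ to an oriented
  orthonormal basis $(j,j_2,j_3)$ of $\cQ$.  Differentiating $|m|^2$ twice
  gives $d|m|=j\beta$ and
  \[
    |m|\nabla d|m|
    =-\tfrac12d\beta(\cdot,m\,\cdot)+(j_2\beta)^2+(j_3\beta)^2 .
  \]
  This is \eqref{eq:Hess} with $h=\beta_\bH^2/|m|$ and the instanton
  \[
    F=\frac{d\beta}{|m|}
    +\frac{\beta\wedge j\beta-j_2\beta\wedge j_3\beta}{|m|^2}.
  \]
  For a one-form $\lambda$ write
  $\langle\lambda\rangle=\sum_i\lambda(I_iX)I_i$; then
  $\langle j\lambda\rangle=j\langle\lambda\rangle$.  Invariance of $m$
  means that $(Xm_1,Xm_2,Xm_3)=(0,m_3,-m_2)$, and
  $\beta(I_rX)=-Xm_r$.  So $\langle\beta\rangle=g(V,X)-m_1-mI$.  Therefore
  $\langle d|m|\rangle=(g(V,X)-m_1)j+|m|I$, which is \eqref{eq:P1}.
\end{proof}

Return to a positive definite cone, with $c<0$.  On a relatively compact
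open subset of $\{m\ne0\}$ and for small $\varepsilon$, the potential
$\varphi_0+\varepsilon|m|$ gives a positive definite, non-standard
quaternionic K\"ahler twist.  Its twist function is
\[
  a=1+\varepsilon\,\frac{2g(V_0,V_0)-c}{|m|}.
\]
For $\varepsilon\neq0$ this is not constant, so $F\ne0$.  To see this,
note that the flow of $E$ multiplies $g(V_0,V_0)$ and $m-cI$ by a common
factor $u$.  If $a$ were constant, then $(2u\,g(V_0,V_0)-c)^2$ and
$|u(m-cI)+cI|^2$ would be proportional polynomials in $u$ with the same
constant term, and so equal.  Comparing coefficients gives
$m-cI=-2g(V_0,V_0)I$.  Then $m_2=0$ and $V=0$, a contradiction.

\begin{remark}
  For $n\geqslant2$ we may take $M$ to be the minimal nilpotent orbit of
  $\mathfrak{sl}(n+1,\mathbb C)$, a cone with holonomy $Sp(n)$, and $V_0$
  any non-zero element of $\mathfrak{su}(n+1)$.  So neither the hypothesis
  on $g_N$ in Theorem~\ref{thm:unique}(i) nor the hypothesis on Killing
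  fields in Theorem~\ref{thm:unique}(ii) can be dropped, even for full
  holonomy.  For $n=1$ every compatible metric is conformal to $g$, and
  hence is an elementary deformation.  The examples on $M=\bH$ then show
  that the bound $\dim M\geqslant8$, in Theorem~\ref{thm:unique}(i) and in
  the theorem of Macia and Swann, is sharp.
\end{remark}

\end{document}
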